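\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathit{id}}
\newcommand{\sign}{\mathit{sign}}
\newcommand{\Mas}{\mathit{Maslov}}
\newcommand{\Mey}{\mathit{Meyer}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Colored tangles, slopes and signatures}
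\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimasoni and Conway expressed the additivity defect of the multivariable signature of colored tangles as a Maslov index, and Merz extended their formula to the complement of a hypersurface of the torus. We show that the formula fails at every point of this hypersurface, and we prove one that holds without restriction. Its additional term is determined by three slopes. The result also holds in Witt groups and for non-abelian unitary coefficients. As an application, we compute the exact defect of the homogenized signature on every colored braid group.
\end{abstract}

\maketitle

\section{Introduction}

Closing up braids turns a numerical link invariant into a function on the braid group $B_n$. Such a function is hardly ever additive, but the way in which additivity fails can carry a good deal of structure. The model result is due to Gambaudo and Ghys~\cite{GG} and concerns the Levine-Tristram signature. If $\omega$ is a root of unity of order coprime to $n$, then
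\begin{equation}\label{eq:GG}
\sign_\omega(\widehat{\alpha\beta})-\sign_\omega(\widehat\alpha)-\sign_\omega(\widehat\beta)=-\Mey(\B_\omega(\alpha),\B_\omega(\beta)),
\end{equation}
where $\B_\omega$ is the reduced Burau representation evaluated at $\omega$.

Cimasoni and Conway~\cite{CC} carried this over to colored tangles and to the multivariable signature of~\cite{CF}. The Burau representation then gives way to a functor $\F_\omega$ modelled on that of~\cite{CT}, and the Meyer cocycle to the Maslov index. Let $c$ be a sequence of $n$ signed colors, and let $\ell(c)\in\Z^\mu$ count the entries of each color with signs. Write $\delta_\omega(\tau_1,\tau_2)$ for the left-hand side of~\eqref{eq:GG}, with $(c,c)$-tangles in place of braids. Theorem~2.18 of~\cite{CC} states that
\begin{equation}\label{eq:CC}
\delta_\omega(\tau_1,\tau_2)=\Mas(\F_\omega(\overline\tau_1),\Delta,\F_\omega(\tau_2))
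\end{equation}
if $\ell(c)$ is nowhere zero and the $\omega_i$ have pairwise coprime orders $k_i>1$, with $k_i$ coprime to $\ell(c)_i$. The best result known to us is that of Merz~\cite{Merz}, who proved~\eqref{eq:CC} for all $\omega\in(S^1\setminus\{1\})^\mu$ such that
\[
\textstyle\omega^{\ell(c)}:=\prod_i\omega_i^{\ell(c)_i}\neq1.
\]

The excluded set is the whole torus when $\ell(c)=0$, and it contains the classical signature whenever $n$ is even. Examples in~\cite{CC} show that~\eqref{eq:CC} can fail there. One can escape this set by adding trivial strands~\cite[Remark~2.19]{CC}, but this replaces $\F_\omega(\tau)$ by a larger relation and leaves the error in~\eqref{eq:CC} undetermined.

\medskip

In this paper we compute the error. The closure of a tangle $\tau$ comes with an axis, whose twisted self-linking number $\kappa(\tau)\in\R\cup\{\infty\}$ is a \emph{slope} in the sense of Degtyarev, Florens and Lecuona~\cite{DFL}. In its simplest form, our main result (Theorem~\ref{thm:main}) reads as follows. Colors with $\omega_i=1$ are erased, as in~\cite{DFL}.

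\begin{theorem}\label{thm:intro}
For every $c$, every $\omega\in\T^\mu$ and all $(c,c)$-tangles $\tau_1,\tau_2$, the difference
\[
\delta_\omega(\tau_1,\tau_2)-\Mas(\F_\omega(\overline\tau_1),\Delta,\F_\omega(\tau_2))
\]
is the signature of the Hermitian form
\[
\kappa(\tau_1)|x|^2+\kappa(\tau_2)|y|^2-\kappa(\tau_1\tau_2)|x+y|^2,\qquad (x,y)\in\C^2.
\]
Here, a term with an infinite coefficient is dropped and its argument is required to vanish.
\end{theorem}

All slopes are infinite if $\omega^{\ell(c)}\neq1$, and we recover the theorem of Merz. Conversely, her hypothesis is necessary: wherever it fails, $\delta_\omega(\tau_1,\tau_2)$ is not even a function of $\F_\omega(\tau_1)$ and $\F_\omega(\tau_2)$. We also show that the corrected signature $\sign_\omega(\widehat\beta)+\sgn\,\kappa(\beta)$ satisfies~\eqref{eq:GG} for all $\omega$, once the Gassner representation is divided by its radical.

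The theorem extends in two directions. First, it holds in the Witt group of any field with involution of characteristic not two. Witt-valued results for braids and one variable were obtained by Bourrigan~\cite{Bou} and by Collinet and Guillot~\cite{CG}. Second, it holds for unitary representations of any rank in which no meridian has the eigenvalue $1$, with a signature that we build from the rho invariants of Kirk and Lesch~\cite{KL}. A related cut-and-paste formula for closed manifolds is due to Toffoli~\cite{Tof}.

As an application, we determine the defect of the homogenized signature
\[
\overline{\sign}_\omega(\beta)=\lim_{k\to\infty}\tfrac1k\,\sign_\omega(\widehat{\beta^k})
\]
on the colored braid group $B_c$. To our knowledge, its exact value has not been computed in this generality, even for one color.

\begin{theorem}\label{thm:qm}
Let $\omega\in(S^1\setminus\{1\})^\mu$. Write $\omega_{|c_j|}^{\sgn(c_j)}=e^{2\pi i\theta_j}$ with $0<\theta_j<1$, and set $\Theta=\theta_1+\dots+\theta_n$. Then
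\[
\max_{\alpha,\beta\in B_c}\big|\overline{\sign}_\omega(\alpha\beta)-\overline{\sign}_\omega(\alpha)-\overline{\sign}_\omega(\beta)\big|=2\min\big(\lceil\Theta\rceil,\lceil n-\Theta\rceil\big)-2,
\]
and the maximum is attained by pure braids.
\end{theorem}

For the Levine-Tristram signature on $B_n$ at $e^{2\pi i\theta}$, with $0<\theta\le1/2$, the defect is therefore $2\lceil n\theta\rceil-2$. Its vanishing for $\theta<1/n$ goes back to~\cite{GG}.

Like those of~\cite{GG,CC,Merz}, our proof rests on the Novikov-Wall theorem. We apply it along the whole boundary sphere of the tangle, as is done in~\cite{DFL} for tangles with four ends, and we use Viro's acyclicity argument~\cite{Viro} to ignore neighborhoods of surfaces. The slopes appear when this sphere is cut along its equator. They play a similar role in the splice formula of~\cite{DFL}.

\medskip

Section~\ref{sec:def} contains the definitions, the precise statements and some examples. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proof} proves the main theorem and its sharpness. Theorem~\ref{thm:qm} is proved in Section~\ref{sec:qm}. The non-abelian signature is constructed in Section~\ref{sec:rho}.

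\section{Definitions, statement of the results, and examples}\label{sec:def}

We introduce the objects involved in subsections~\ref{sub:tangles} to~\ref{sub:slope}, and state the results in subsection~\ref{sub:results}.

\subsection{Colored tangles}\label{sub:tangles}

Fix $n\ge1$ and a sequence $c=(c_1,\dots,c_n)$ in $\{\pm1,\dots,\pm\mu\}$. It assigns colors and signs to points $x_1,\dots,x_n$ on a diameter of $D^2$. A \emph{tangle} will always be a smooth oriented $(c,c)$-tangle in the ball $\BB=D^2\times[0,1]$, as in~\cite{CC}. Closed components are allowed. We write $\id$ for the trivial tangle, $\widehat\tau$ for the closure of $\tau$, and $\overline\tau$ for its reflection in $D^2\times\{1/2\}$ with the orientation reversed. The braids form a group $B_c$, which contains the right-handed full twist $\Omega$.

Let $D_c$, $X_\tau$ and $X_L$ denote the exteriors of the points $x_j$, of a tangle $\tau$ and of a link $L$. The surface $\Sigma=X_\tau\cap\partial\BB$ is a sphere with $2n$ holes, oriented as part of $\partial\BB$. The equator $A=\partial D^2\times\{1/2\}$ cuts it into two copies of $D_c$. For tangles $\alpha$ and $\beta$, we have
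\begin{equation}\label{eq:double}
(\BB,\beta)\cup_\partial-(\BB,\alpha)\cong\big(S^3,\widehat{\overline\alpha\beta}\big),
\end{equation}
and $A$ becomes the axis of the closure.

\subsection{Witt classes and the Maslov index}

Let $\Bbbk$ be a field with involution, of characteristic not two. Forms are linear in the first variable and may be degenerate. For a Hermitian form $h$, we denote by $[h]$ the Witt class of its non-degenerate quotient. Over $\C$, we identify $[h]$ with the signature of $h$.

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be isotropic subspaces of a skew-Hermitian space $(V,\xi)$. Their \emph{Maslov form} is the Hermitian form on $(\Lambda_1+\Lambda_2)\cap\Lambda_3$ given by
\[
(a_1+a_2,b)\mapsto\xi(a_2,b),\qquad a_i\in\Lambda_i.
\]
Its class is the \emph{Maslov index} $\Mas(\Lambda_1,\Lambda_2,\Lambda_3)$, which is alternating in its arguments. For Lagrangians of a non-degenerate space, it satisfies the cocycle identity
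\begin{equation}\label{eq:cocycle}
\Mas(\Lambda_1,\Lambda_2,\Lambda_3)=\sum_{i\in\Z/3}\Mas(\Lambda_i,\Lambda_{i+1},\Lambda')
\end{equation}
for every Lagrangian $\Lambda'$, see~\cite[Section~2]{CG}. If $\Gamma_g$ denotes the graph of an isometry $g$ and $\Delta=\Gamma_1$, then $\Mey(g,h)=-\Mas(\Gamma_{g^{-1}},\Delta,\Gamma_h)$.

\subsection{Signatures}\label{sub:sign}

Our local systems $E$ are made of finite-dimensional $\Bbbk$-vector spaces with a parallel non-degenerate Hermitian form. Homology has coefficients in $E$ unless stated otherwise. For a compact oriented $4$-manifold $M$, we write $[M]$ for the class of the intersection form on $H_2(M)$. A local system on the exterior of a submanifold of codimension two is \emph{regular} if no meridian has a holonomy with eigenvalue $1$. We work in either of two settings.

\smallskip

\noindent\textbf{(I) Abelian coefficients.} Fix $\omega\in\Bbbk^\mu$ with $\omega_i\overline\omega_i=1$ and $\omega_i\ne1$. Let $E=\Bbbk^\omega$ be the rank one system with holonomy $\omega_i$ along the meridians of color $i$. A \emph{colored surface} is a union $F=F_1\cup\dots\cup F_\mu$ of properly embedded oriented surfaces in general position. Given a colored link $L$, choose such an $F\subset D^4$ with boundary $L$ and exterior $W_F$, and set
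\[
\sign_\omega(L)=[W_F].
\]
By Proposition~\ref{prop:cob} below, this does not depend on $F$. For $\Bbbk=\C$, it is the multivariable signature~\cite{CNT}. In general, it is the Witt class of the matrix $H(\omega)$ of a totally connected $C$-complex. Indeed, take for $F$ the push-in of this complex. Over $\Z[t_i^{\pm1},(1-t_i)^{-1}]$, the modules $H_0(W_F)$ and $H_1(W_F)$ vanish and the intersection form is $H(t)$~\cite{CFT}, so one can specialize to $t=\omega$.

\smallskip

\noindent\textbf{(II) Unitary coefficients.} Take $\Bbbk=\C$ and fix a regular flat unitary bundle $E_0$ on $D_c$. A tangle now comes with a regular flat unitary bundle $E$ on $X_\tau$, identified over $\Sigma$ with the pull-back of $E_0$. The tangle $\id$ carries the pull-back of $E_0$. Products, reflections and closures inherit such bundles. In Section~\ref{sec:rho}, we define a real invariant $\sign_E(L)$ of links with a regular flat unitary bundle. For $E=\C^\omega$, it differs from $\sign_\omega(L)$ by a linear combination of the linking numbers between colors, which are additive under composition of tangles.

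\smallskip

We write $\sign$ for whichever invariant applies, and set
\[
\delta(\tau_1,\tau_2)=\sign(\widehat{\tau_1\tau_2})-\sign(\widehat{\tau_1})-\sign(\widehat{\tau_2}).
\]

\subsection{The isotropic functor}

Endow $H_c=H_1(D_c)$ with its intersection form. Let $i_0,i_1$ be the maps induced by the inclusions of the bottom and top disks in $X_\tau$, and set
\[
\F(\tau)=\{(x,x')\in(-H_c)\oplus H_c\mid i_0(x)=i_1(x')\}.
\]
In setting (I) over $\C$, this is the functor $\F_\omega$ of~\cite{Merz}, which agrees with that of~\cite{CC} at torsion points. Let $H_c^\red$ be the quotient of $H_c$ by its radical, and let $\F^\red(\tau)$ be the image of $\F(\tau)$ in $(-H_c^\red)\oplus H_c^\red$. For a braid $\beta$, these two relations are the graphs of the colored Gassner automorphism $\B(\beta)$ and of its quotient $\B^\red(\beta)$. In particular, $\F(\id)=\Delta$.

\subsection{The slope of the axis}\label{sub:slope}

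Let $U=H_1(A)$ be the space of parallel sections of $E$ along the axis, and let $K(\tau)$ be the kernel of $U\to H_1(X_{\widehat\tau})$.

\begin{definition}
The \emph{slope form} $\kappa_\tau$ on $K(\tau)$ is given by $\kappa_\tau(u,u')=C\cdot u'_+$. Here $C$ is a twisted $2$-chain in $X_{\widehat\tau}$ with boundary $u$, and $u'_+$ is the zero-framed push-off of $u'$.
\end{definition}

The choice of $C$ is irrelevant, since $u'_+$ bounds. The form is Hermitian by Lemma~\ref{lem:equator}.

In setting (I), we have $U=\Bbbk$ if $\omega^{\ell(c)}=1$, and $U=0$ otherwise. We set $\kappa(\tau)=\kappa_\tau(1,1)$ if $K(\tau)\ne0$, and $\kappa(\tau)=\infty$ otherwise. Suppose that $\omega^{\ell(c)}=1$, and let $\mathsf m,\mathsf l$ be the meridian and longitude of $A$. Adding or removing meridian disks shows that $\kappa(\tau)$ is a finite number $s$ if and only if $\mathsf l=s\,\mathsf m$ in $H_1(X_{A\cup\widehat\tau})$. Thus $\kappa(\tau)$ is the slope of~\cite{DFL}.

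\subsection{Statement of the results and examples}\label{sub:results}

Let $Q_{\tau_1,\tau_2}$ be the form
\[
\kappa_{\tau_1}(x,x')+\kappa_{\tau_2}(y,y')-\kappa_{\tau_1\tau_2}(x+y,x'+y')
\]
on the space of pairs $(x,y)\in K(\tau_1)\oplus K(\tau_2)$ such that $x+y\in K(\tau_1\tau_2)$.

\begin{theorem}\label{thm:main}
In either setting, the relations $\F^\red(\tau)$ are Lagrangian, and all tangles $\tau_1,\tau_2$ satisfy
\begin{align}
\delta(\tau_1,\tau_2)&=\Mas(\F(\overline\tau_1),\Delta,\F(\tau_2))+[Q_{\tau_1,\tau_2}],\label{eq:a}\\
\delta(\tau_1,\tau_2)&=\Mas(\F^\red(\overline\tau_1),\Delta,\F^\red(\tau_2))+[\kappa_{\tau_1}]+[\kappa_{\tau_2}]-[\kappa_{\tau_1\tau_2}].\label{eq:b}
\end{align}
\end{theorem}

\begin{remark}
Suppose that $\Bbbk=\C$ and that some $\omega_i$ equals $1$. Following~\cite{DFL}, we erase the components of color $i$. This is also what the branched covers of~\cite{CC} do to the functor. If no endpoint survives, then the axis bounds a disk, the closure of $\tau_1\tau_2$ is a split union, and all terms vanish. Hence~\eqref{eq:a} gives Theorem~\ref{thm:intro} on all of $\T^\mu$. We do not treat the finer extension of the signature to such points introduced in~\cite{CMP}, nor non-regular bundles in setting (II).
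\end{remark}

For braids, equation~\eqref{eq:b} takes the following form, with the convention $\sgn\,\infty=0$.

\begin{corollary}\label{cor:braid}
For every $c$ and every $\omega\in(S^1\setminus\{1\})^\mu$, the function $s(\beta)=\sign_\omega(\widehat\beta)+\sgn\,\kappa(\beta)$ on $B_c$ satisfies
\[
s(\alpha\beta)-s(\alpha)-s(\beta)=-\Mey(\B^\red(\alpha),\B^\red(\beta)).
\]
\end{corollary}

The next result describes the range of the error term and of the defect. Its second part gives the optimal form of the bound $2(n-1)$ of~\cite[Remark~2.24]{CC}.

\begin{theorem}\label{thm:sharp}
Fix $c$ and $\omega\in(S^1\setminus\{1\})^\mu$, in setting (I) over $\C$.
\begin{enumerate}[(i)]
\item Suppose that $\omega^{\ell(c)}=1$. The set of values of $[Q_{\tau_1,\tau_2}]$ is $\{0,\pm1\}$ if $n=2$, and $\{0,\pm1,\pm2\}$ if $n\geq3$. All are attained by pure braids. Moreover, $\delta(\tau_1,\tau_2)$ is not determined by $\F(\tau_1)$ and $\F(\tau_2)$.
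\item The values of $\delta(\tau_1,\tau_2)$ are exactly the integers of absolute value at most $n-1$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:slope}
Let $\Bbbk=\C$ and $\omega^{\ell(c)}=1$. Suppose that $\beta\in B_c$ is supported in a disk that misses some $x_j$. We claim that
\[
\kappa(\Omega^k\beta)=-1/k\qquad(k\neq0).
\]
Join $x_j$ to $\partial D^2$ by an arc that avoids this disk and the other points, and realize $\Omega^k$ by a rigid rotation. The arc sweeps out an annulus. This annulus connects the curve $\mathsf m+k\mathsf l$ to the torus around the $j$th strand, whose twisted homology vanishes. Therefore $\mathsf m+k\mathsf l=0$, as claimed. For $c=(1,\dots,1)$, the same argument gives $\kappa((\sigma_1\cdots\sigma_{n-1})^k)=-n/k$.
\end{example}

\begin{example}
Take $c=(1,1)$, $\omega=-1$ and $\tau_1=\tau_2=\sigma_1$. The Maslov index vanishes while $\delta=-1$, see~\cite[Example~2.25]{CC}. The slopes are $-2,-2,-1$, so the form $Q$ is $-|x-y|^2$. This accounts for the discrepancy.
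\end{example}

\begin{example}
Take $c=(1,1,1)$, $\omega=e^{2\pi i/3}$ and $\tau_j=\Omega\sigma_j$. Here $\B(\Omega)=1$, and the images of $\B(\sigma_1)-1$ and $\B(\sigma_2)-1$ are distinct lines. Hence the Maslov index in~\eqref{eq:a} vanishes. The slopes are $-1,-1,-3/7$, so $Q$ is negative definite and $\delta=-2$. Indeed, $\widehat{\tau_1\tau_2}$ is the $(3,7)$ torus knot, with $\sign_\omega=-8$, while $\sign_\omega(\widehat{\tau_j})=-3$.
\end{example}

\section{Algebraic and topological preliminaries}\label{sec:prelim}

In subsection~\ref{sub:red}, we study how the Maslov index behaves under isotropic reduction. Subsections~\ref{sub:wall} and~\ref{sub:cob} deal with $4$-manifolds.

\subsection{Reducing the Maslov index}\label{sub:red}

For a subspace $K$ of a Hermitian space with form $h$, we have
\begin{equation}\label{eq:split}
[h]=[h|_K]+[h|_{K^\perp}].
\end{equation}
To see this, divide by the radical and set $R=K\cap K^\perp$. Then $R^\perp/R$ is the orthogonal sum of $K/R$ and $K^\perp/R$. Note also that pulling back a form by a surjection preserves its class.

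Let $\Lambda_1,\Lambda_2,\Lambda_3$ be Lagrangians of a non-degenerate skew-Hermitian space $(V,\xi)$, and let $U\subset V$ be isotropic. Set
\[
\Lambda_i^0=\Lambda_i\cap U^\perp,\qquad\Lambda_i^U=\Lambda_i^0+U.
\]
The subspace $\Lambda_i^U$ is Lagrangian, since its annihilator is $(\Lambda_i+U)\cap U^\perp=\Lambda_i^U$. Let $\kappa_{ij}$ be the Maslov form of $(\Lambda_i,\Lambda_j,U)$, defined on $K_{ij}=(\Lambda_i+\Lambda_j)\cap U$, and note that $\kappa_{ji}=-\kappa_{ij}$. Finally, let $Q$ be the restriction of $\kappa_{12}\oplus\kappa_{23}\oplus\kappa_{31}$ to the triples with sum zero.

\begin{lemma}\label{lem:red}
We have
\begin{align*}
\Mas(\Lambda_1,\Lambda_2,\Lambda_3)&=\Mas(\Lambda_1^0,\Lambda_2^0,\Lambda_3^0)+[Q]\\
&=\Mas(\Lambda_1^U,\Lambda_2^U,\Lambda_3^U)+[\kappa_{12}]+[\kappa_{23}]+[\kappa_{31}].
\end{align*}
\end{lemma}

\begin{proof}
Let $T\subset\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ consist of the triples with sum zero, and set $h(a,b)=\xi(a_2,b_1)$. This is the pull-back of the Maslov form by $a\mapsto a_1+a_2$, so $[h]$ is the Maslov index. Likewise, the restriction of $h$ to $T_0=T\cap(U^\perp)^3$ represents $\Mas(\Lambda_1^0,\Lambda_2^0,\Lambda_3^0)$. By~\eqref{eq:split}, the first equality amounts to $[h|_{T_0^\perp}]=[Q]$.

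Let $P$ be the space of families $(p_i,r_i)\in\Lambda_i\times\Lambda_i$, with $i\in\Z/3$, such that the vectors $y_i=p_i+r_{i+1}$ lie in $U$ and have sum zero. It surjects onto the domain of $Q$. Define $\pi\colon P\to T$ by $\pi(p,r)_i=p_i+r_i$. For $a\in T$, the isotropy of the $\Lambda_i$ gives
\begin{equation}\label{eq:pi}
h(a,\pi(p,r))=\xi(a_2,p_1)-\xi(a_3,r_1)=\xi(a_2,y_1)-\xi(a_3,y_3).
\end{equation}
Hence $\pi(P)\subset T_0^\perp$. Now take $a=\pi(p',r')$. As $U$ is isotropic, we have $\xi(p_i',y_j)=-\xi(r_{i+1}',y_j)$, and~\eqref{eq:pi} becomes
\[
\xi(r_2',y_1)-\xi(r_3',y_1+y_3)+\xi(r_1',y_3)=\sum_i\xi(r'_{i+1},y_i)=Q(y',y).
\]

It remains to check that every $b\in T_0^\perp$ lies in $\pi(P)$. The functional $a\mapsto\xi(a_2,b_1)$ on $\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ vanishes on $T_0$. By the equations that define $T_0$, it can be written $\sum_i\xi(a_i,v+u_i)$ with $v\in V$ and $u_i\in U$. Since the $\Lambda_i$ are Lagrangian, the vectors
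\[
r_1=v+u_1,\qquad r_2=v+u_2-b_1,\qquad r_3=v+u_3+b_3
\]
lie in $\Lambda_1,\Lambda_2,\Lambda_3$ respectively. With $p_i=b_i-r_i$, we get $y_i=u_{i+1}-u_i$. Thus $(p,r)\in P$ and $\pi(p,r)=b$.

For the second equality, choose a Lagrangian $\Lambda'\supset U$, and let $f$ be the Maslov form of $(\Lambda_i,\Lambda_j,\Lambda')$. It restricts to $\kappa_{ij}$ on $K_{ij}$. A vector $a_i+a_j\in\Lambda'$ is $f$-orthogonal to $K_{ij}$ if and only if $a_j$ lies in the $\xi$-annihilator of $K_{ij}$, which is $(\Lambda_i\cap\Lambda_j)+U^\perp$. In that case we can change the decomposition so that $a_j\in U^\perp$. Then $a_i\in U^\perp$ too, because $\Lambda'\subset U^\perp$. The $f$-orthogonal of $K_{ij}$ is therefore $J=(\Lambda_i^0+\Lambda_j^0)\cap\Lambda'$.

The Maslov form of $(\Lambda_i^U,\Lambda_j^U,\Lambda')$ is defined on $J+U$, agrees with $f$ on $J$, and has $U$ in its radical. So~\eqref{eq:split} gives
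\[
\Mas(\Lambda_i,\Lambda_j,\Lambda')=[\kappa_{ij}]+\Mas(\Lambda_i^U,\Lambda_j^U,\Lambda').
\]
Summing cyclically and applying~\eqref{eq:cocycle} on both sides completes the proof.
\end{proof}

\subsection{The Novikov-Wall theorem}\label{sub:wall}

Call a space \emph{acyclic} if its twisted homology vanishes. A circle is acyclic if its holonomy does not have the eigenvalue $1$. By the Leray-Serre spectral sequence, so is any bundle with such a circle as fiber. The Mayer-Vietoris sequence then gives the following observation, used systematically in~\cite{Viro}.

\begin{lemma}\label{lem:acyclic}
Consider a union of properly embedded submanifolds of codimension two, pairwise transverse and without triple points, with a regular local system on its exterior. Then the frontier of its tubular neighborhood is acyclic, and so is the boundary of this frontier.
\end{lemma}

Let $M=M_1\cup_{Y_2}M_2$ be a compact oriented $4$-manifold with a local system. Assume that $\partial M_1=Y_2\cup-Y_1$ and $\partial M_2=-Y_2\cup Y_3$, where the $Y_i$ have a common boundary $Z$, possibly empty. By duality, the kernel $\Lambda_i$ of $H_1(Z)\to H_1(Y_i)$ is Lagrangian.

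\begin{theorem}[Wall~\cite{Wall}]\label{thm:wall}
We have $[M]=[M_1]+[M_2]+\Mas(\Lambda_1,\Lambda_2,\Lambda_3)$.
\end{theorem}

Wall states this for signatures, so let us recall why his proof gives Witt classes. The image $K$ of $H_2(M_1)\oplus H_2(M_2)$ in $H_2(M)$ has class $[M_1]+[M_2]$. By duality, $K^\perp$ is the image of $H_2(Y)$, where $Y=Y_1\cup Y_2\cup Y_3$. A cycle in $Y$ is a sum of chains in the $Y_i$, whose boundaries $a_i\in\Lambda_i$ have sum zero, and all such triples occur. Near $Z$, the space $Y$ is the product of $Z$ with a tripod, and a tripod meets a small generic translate of itself in one point. The intersection number of two such cycles is therefore $\xi(a_2,a_1')$. This local computation, including its sign, does not depend on the coefficients. The theorem now follows from~\eqref{eq:split}.

\subsection{Signatures and cobordisms}\label{sub:cob}

The following is the only property of the signature needed for Theorem~\ref{thm:main}.

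\begin{proposition}\label{prop:cob}
Let $W$ be $S^4$ with finitely many open balls removed. In setting (I), let $F\subset W$ be a colored surface. In setting (II), let $F\subset W$ be a properly embedded oriented surface with a regular flat unitary bundle on its exterior. Let $L_1,\dots,L_k$ be the links cut out by $F$ on the oriented components of $\partial W$. Then the exterior $W_F$ satisfies
\[
[W_F]=\sign(L_1)+\dots+\sign(L_k).
\]
\end{proposition}

Setting (II) is treated in Section~\ref{sec:rho}. In setting (I), the proof works for any choice of the surfaces defining $\sign(L_j)$, so it also shows that this choice is irrelevant.

\begin{proof}[Proof in setting (I)]
Suppose first that $W=S^4$. Each $F_i$ bounds an oriented $3$-manifold in $S^4$. Push these into $D^5$ and put them in general position. For dimensional reasons, there are no triple points. Linking numbers extend the local system over their exterior. The boundary of this exterior is $W_F\cup R$, with $R$ acyclic by Lemma~\ref{lem:acyclic}. The intersection form of a boundary has a Lagrangian, so Theorem~\ref{thm:wall} gives $[W_F]=[W_F\cup R]=0$.

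In general, cap off $(W,F)$ with the reversed pairs used to define $\sign(L_j)$. The exteriors are glued along the $X_{L_j}$, whose boundaries are acyclic. By Theorem~\ref{thm:wall} and the first case, $[W_F]-\sum_j\sign(L_j)=0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

We first express the defect as a Maslov index in the homology of $\Sigma$. We then cut $\Sigma$ along the equator and apply Lemma~\ref{lem:red}. Throughout, we write
\[
(\alpha_1,\alpha_2,\alpha_3)=(\overline\tau_1,\id,\tau_2).
\]

\subsection{The boundary sphere}

Let $V=H_1(\Sigma)$, with intersection form $\xi$, and let $\Lambda(\tau)$ be the kernel of $V\to H_1(X_\tau)$. By Lemma~\ref{lem:acyclic}, the inclusion induces an isometry $V\cong H_1(\partial X_\tau)$. Hence $\xi$ is non-degenerate and $\Lambda(\tau)$ is Lagrangian. Regularity gives $H_0(\Sigma)=H_2(\Sigma)=0$, so $\dim V=(2n-2)\operatorname{rank}E$. Set $\Lambda_i=\Lambda(\alpha_i)$.

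\begin{proposition}\label{prop:sphere}
We have $\delta(\tau_1,\tau_2)=\Mas(\Lambda_1,\Lambda_2,\Lambda_3)$.
\end{proposition}

\begin{proof}
Let $(S_{ij},L_{ij})=(\BB,\alpha_j)\cup-(\BB,\alpha_i)$. By~\eqref{eq:double}, the links $L_{12}$, $L_{23}$ and $L_{13}$ are the closures of $\tau_1$, $\tau_2$ and $\tau_1\tau_2$. Glue $[0,1]\times(S_{12},L_{12})$ to $[0,1]\times(S_{23},L_{23})$ along the two copies of $(\BB,\alpha_2)$ at level $1$. This produces a pair $(W,F)$, where $W$ is $S^4$ minus three balls, with boundary
\[
(S_{13},L_{13})\sqcup-(S_{12},L_{12})\sqcup-(S_{23},L_{23}).
\]
The local systems glue as well, and Proposition~\ref{prop:cob} gives $[W_F]=\delta(\tau_1,\tau_2)$.

On the other hand, $W_F$ is the union of $M_1=[0,1]\times X_{L_{12}}$ and $M_2=[0,1]\times X_{L_{23}}$ along $Y_2=X_{\alpha_2}$. The intersection forms of these products vanish. In the notation of Theorem~\ref{thm:wall}, we have $H_1(Z)=V$. For $i=1,3$, the manifold $Y_i$ is obtained from $X_{\alpha_i}$ by attaching a $3$-manifold along the frontier of the neighborhood of $\alpha_i$. This frontier is acyclic, so $H_1(X_{\alpha_i})\to H_1(Y_i)$ is injective. The three Lagrangians of Theorem~\ref{thm:wall} are therefore $\Lambda_1,\Lambda_2,\Lambda_3$.
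\end{proof}

\subsection{Cutting along the equator}

Define $\iota\colon(-H_c)\oplus H_c\to V$ by sending $(x,x')$ to $x'$ on the top disk minus $x$ on the bottom disk. This map preserves the forms, and $\F(\tau)=\iota^{-1}(\Lambda(\tau))$.

\begin{lemma}\label{lem:equator}
The inclusion $A\subset\Sigma$ identifies $U$ with an isotropic subspace of $V$, and the image of $\iota$ is $U^\perp$. Moreover, the form $\kappa_{ij}$ of subsection~\ref{sub:red} is the slope form of $\overline\alpha_i\alpha_j$.
\end{lemma}

\begin{proof}
Since $H_0(D_c)=0$, the Mayer-Vietoris sequence of $\Sigma$ ends with
\[
H_c\oplus H_c\xrightarrow{\ \iota\ }V\longrightarrow H_0(A)\longrightarrow0.
\]
The second map is the intersection with $A$, and $H_0(A)$ is dual to $U$. Hence $U$ injects in $V$ and the image of $\iota$ is $U^\perp$. Isotropy is clear, as $A$ can be pushed off itself.

By the Mayer-Vietoris sequence of $X_{L_{ij}}=X_{\alpha_i}\cup_\Sigma X_{\alpha_j}$, an element $u\in U$ dies in $H_1(X_{L_{ij}})$ if and only if $u=a_i+a_j$ with $a_i\in\Lambda_i$ and $a_j\in\Lambda_j$. So the two forms have the same domain. Such a $u$ bounds a chain $C_i+C_j$, with $C_i$ in $X_{\alpha_i}$ and $C_j$ in $X_{\alpha_j}$, where $C_j$ is the product of $a_j$ with a collar near $\Sigma$. Pushing $u'$ slightly into $X_{\alpha_j}$ gives its zero-framed push-off, because $A$ bounds a disk in $\partial\BB$. This push-off misses $C_i$, and its intersection number with $C_j$ is $\xi(a_j,u')=\kappa_{ij}(u,u')$.
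\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:equator}, we have $\kappa_{12}=\kappa_{\tau_1}$, $\kappa_{23}=\kappa_{\tau_2}$ and $\kappa_{31}=-\kappa_{\tau_1\tau_2}$. Hence the form $Q$ of Lemma~\ref{lem:red} is $Q_{\tau_1,\tau_2}$.

The map $\iota$ sends $\F(\alpha_i)$ onto $\Lambda_i^0$, and its kernel lies in each $\F(\alpha_i)$. It therefore maps the domain of the Maslov form of the $\F(\alpha_i)$ onto that of the $\Lambda_i^0$, preserving the forms. Equation~\eqref{eq:a} now follows from Proposition~\ref{prop:sphere} and the first equality of Lemma~\ref{lem:red}.

The radical of $U^\perp$ is $U$, so $\iota$ induces an isometry $(-H_c^\red)\oplus H_c^\red\cong U^\perp/U$. It takes $\F^\red(\alpha_i)$ to the Lagrangian $\Lambda_i^U/U$. The second equality of Lemma~\ref{lem:red} gives~\eqref{eq:b}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
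We start with (ii). The Maslov form of Proposition~\ref{prop:sphere} lives on a subspace of $\Lambda_3$, so $|\delta|\le n-1$. For $n=1$, this says that the signature is additive under connected sums.

Let $n=2$, so that $V$ is a plane. Consider a disk in $\BB$ that separates the two strands of $\id$, and let $\gamma\subset\Sigma$ be its boundary. The curve $\gamma$ has trivial holonomy and crosses exactly once some arc joining two holes. It thus defines a non-zero class, which spans $\Lambda(\id)$. The closure of $\Omega$ is a Hopf link, whose exterior is acyclic, so $\Lambda(\Omega)\cap\Lambda(\id)=0$ by Mayer-Vietoris.

Let $\beta$ be the image of $\Omega$ under a full twist of $\BB$ along the disk. This twist acts on $V$ by $v\mapsto v\pm\xi(v,\gamma)\gamma$, so the lines $\Lambda(\Omega)$, $\Lambda(\id)$ and $\Lambda(\beta)$ are distinct. Their Maslov index is then $\pm1$. As the index is alternating, the pairs $(\overline\Omega,\beta)$ and $(\overline\beta,\Omega)$ realize both signs. The pair $(\id,\id)$ realizes $0$.

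For general $n$, let $a_j,b_j$ be tangles involving only the positions $j$ and $j+1$. Set
\[
\tau_1=a_1\cdots a_{n-1},\qquad\tau_2=b_{n-1}\cdots b_1.
\]
The closures of $\tau_1$, $\tau_2$ and $\tau_1\tau_2$ are the connected sums of the two-strand closures of the $a_j$, of the $b_j$ and of the $a_jb_j$. For the last one, permute cyclically to $(b_1a_1)(a_2\cdots b_2)$ and use induction. Hence $\delta(\tau_1,\tau_2)$ is a sum of $n-1$ terms, each of which can be chosen freely in $\{0,\pm1\}$.

We turn to (i). Since $\partial D^2$ has trivial holonomy, $\Omega$ acts trivially on $H_c$, that is, $\F(\Omega)=\F(\id)$. By Example~\ref{ex:slope}, the form $Q_{\Omega,\Omega}$ is $-\frac12|x-y|^2$. So $\delta(\Omega,\Omega)=-1$, whereas $\delta(\id,\id)=0$. This proves the last assertion and realizes the values $0$ and $-1$. The pair $(\Omega^{-1},\Omega^{-1})$ realizes $1$. If $n=2$, then $H_c$ is spanned by $\partial D^2$ and its form vanishes. Thus $[Q]=\delta$, and no other value occurs by (ii).

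Let $n\geq3$. The form $Q$ has dimension at most two, so it remains to realize $\pm2$. Let $D'$ be a disk around $x_2,\dots,x_{n-1}$, and let $t'$ be the full twist on $D'$. The lantern relation for the three holes $x_1,D',x_n$ reads $t_1t_2t_3=t'\Omega$. Here $t_1,t_2,t_3$ are the full twists on suitable disks around $x_1\cup D'$, $D'\cup x_n$ and $x_1\cup x_n$. The braids $\tau_1=\Omega t'^{-1}t_1$ and $\tau_2=\Omega t_2$ have product $\Omega^3t_3^{-1}$. By Example~\ref{ex:slope}, the three slopes are $-1,-1,-1/3$, so $Q$ is negative definite. For $(\tau_2^{-1},\tau_1^{-1})$, it is positive definite.
\end{proof}

\section{The signature as a quasimorphism}\label{sec:qm}

This section proves Theorem~\ref{thm:qm}. The upper bound is an inequality of Milnor-Wood type, and subsection~\ref{sub:rot} adapts classical arguments~\cite{BG,DT} to it. The lower bound comes from disjoint four-holed spheres, each of which contributes the largest possible amount.

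We use the following facts from~\cite[Chapter~2]{Cal}. A quasimorphism of defect $D$ lies at bounded distance from its homogenization. The latter has defect at most $2D$, is invariant under conjugation, and is additive on commuting elements.

\subsection{The rotation number}\label{sub:rot}

Let $G=U(p,q)$ be the isometry group of a non-degenerate skew-Hermitian complex space. Write this space as $\C^p\oplus\C^q$ with $i\xi=|x|^2-|y|^2$, and set $r=\min(p,q)$. For $g\in G$, the diagonal blocks $g_{++}$ and $g_{--}$ are invertible. The matrices $g_{++}^{-1}g_{+-}$ and $g_{-+}g_{++}^{-1}$ have norm less than $1$, and the same holds with the signs exchanged. On the universal cover $\widetilde G$, let $\phi$ be the continuous determination of
\[
\tfrac1{2\pi}\arg(\det g_{++}/\det g_{--})
\]
that vanishes at the identity.

We have $(gh)_{++}=g_{++}(1+R)h_{++}$, where $R=g_{++}^{-1}g_{+-}h_{-+}h_{++}^{-1}$ has norm less than $1$ and rank at most $r$. Hence the continuous argument of $\det(1+R)$ is bounded by $r\pi/2$. The same holds for the other block, so $\phi$ has defect at most $r/2$. Let $\rot$ be the homogenization of $\phi$, and set
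\[
d(g,h)=\rot(\tilde g\tilde h)-\rot(\tilde g)-\rot(\tilde h).
\]
This number does not depend on the lifts, and it is unchanged if $g$ or $h$ is multiplied by a unit scalar. It is additive under orthogonal sums, and $|d|\le r$.

We also need the function $m$ of~\cite[Sections~2 and~3]{KL}. Split a skew-Hermitian complex space orthogonally into two definite parts. Its Lagrangians are then the graphs of the unitary maps $u$ from one part to the other. One sets $m(u,v)=\sum(1-2t)$, where the sum runs over the eigenvalues $e^{2\pi it}$ of $uv^{-1}$ with $0<t<1$. This function is antisymmetric, and for a universal sign $\epsilon$,
\begin{equation}\label{eq:m}
m(u_1,u_2)+m(u_2,u_3)+m(u_3,u_1)=\epsilon\,\Mas(u_1,u_2,u_3).
\end{equation}

\begin{proposition}\label{prop:rot}
For $\alpha,\beta\in B_c$, we have
\[
\overline{\sign}_\omega(\alpha\beta)-\overline{\sign}_\omega(\alpha)-\overline{\sign}_\omega(\beta)=\pm2\,d(\B^\red(\alpha),\B^\red(\beta)),
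\]
with a sign independent of $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
Let $G$ be the isometry group of $H_c^\red$. The graph of $g\colon(x,y)\mapsto(x',y')$ corresponds to the unitary map $u_g\colon(x,y')\mapsto(x',y)$, whose determinant is $\det g_{++}/\det g_{--}$. Consequently,
\[
\nu(\tilde g,\tilde h)=m(u_g,u_h)+2\phi(\tilde g)-2\phi(\tilde h)
\]
is an integer. The dimension of $\Gamma_{kg}\cap\Gamma_{kh}$ does not depend on $k$. So $\nu(\tilde k\tilde g,\tilde k\tilde h)$ is continuous in $\tilde k$, hence constant. Set $\nu(\tilde g)=\nu(\tilde g,1)$, and note that $\nu-2\phi$ is bounded. Applying~\eqref{eq:m} to $\Gamma_{g^{-1}},\Delta,\Gamma_h$ gives
\[
\nu(\tilde g\tilde h)-\nu(\tilde g)-\nu(\tilde h)=\pm\Mey(g,h).
\]
Consider the group of pairs $(\beta,\tilde g)$ in which $\tilde g$ lifts $\B^\red(\beta)$. By Corollary~\ref{cor:braid}, the function $s(\beta)\pm\nu(\tilde g)$ is a homomorphism on this group. Since $s-\sign_\omega$ is bounded, this homomorphism equals its homogenization $\overline{\sign}_\omega(\beta)\pm2\,\rot(\tilde g)$.
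\end{proof}

\subsection{Four-holed spheres}

Consider a sphere with holes and a rank one unitary local system. Suppose that the holonomies around the holes are $e^{2\pi i\theta_j}$, with $0<\theta_j<1$. We call the $\theta_j$ its \emph{angles}, and the pair of integers $(a,b)=(\sum\theta_j,\sum(1-\theta_j))$ its \emph{type}. By~\cite[Corollary~2.21]{DM}, the form $i\xi$ on its first homology has signature $(a-1,b-1)$, up to order.

\begin{lemma}\label{lem:blocks}
A sphere with holes of type $(a,b)$ contains $\min(a,b)-1$ disjoint four-holed spheres of type $(2,2)$.
\end{lemma}

\begin{proof}
We use induction on the number $a+b$ of holes. By symmetry, we may assume that $2\le a\le b$.

If $a<b$, the average angle is less than $1/2$, so two angles have sum less than $1$. Removing a pair of pants around these two holes leaves a sphere of type $(a,b-1)$.

If $a=b$, the sum of three angles is $3/2$ on average. Exchanging one hole for another changes such a sum by less than $1$, so some triple has a sum strictly between $1$ and $2$. A curve around these three holes cuts off a four-holed sphere of type $(2,2)$ and leaves a sphere of type $(a-1,b-1)$.
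\end{proof}

A homeomorphism of such a surface that fixes the boundary acts on its twisted homology. This action is well defined up to a unit scalar.

\begin{lemma}\label{lem:four}
Let $P$ be a four-holed sphere of type $(2,2)$. There are two homeomorphisms of $P$, fixing the boundary, whose actions $g,h$ on $H_1(P)$ satisfy $d(g,h)=1$.
\end{lemma}

\begin{proof}
These homeomorphisms define a subgroup $\Gamma$ of $PU(1,1)$, the group of orientation-preserving isometries of the hyperbolic disk. We first show that $\Gamma$ is non-elementary.

Join consecutive holes by disjoint arcs $e_{12},e_{23},e_{34},e_{41}$. They span lines in $H_1(P,\partial P)=H_1(P)$. Any two adjacent arcs form a basis, because $P$ retracts onto their union with three boundary circles. Let $\gamma_1$ be the essential curve disjoint from $e_{12}$ and $e_{34}$, let $z$ be its holonomy, and let $t_1$ be the Dehn twist along it. If $z\ne1$, then $e_{12}$ and $e_{34}$ are eigenvectors of $t_1$ whose eigenvalues have ratio $z^{\pm1}$. If $z=1$, then $t_1$ is a transvection along $\gamma_1$, and this class is non-zero as it crosses $e_{23}$ once. In both cases $t_1$ is non-trivial and not hyperbolic, and its only eigenlines are those spanned by $e_{12}$ and $e_{34}$.

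The same applies to the twist $t_2$ along the curve disjoint from $e_{23}$ and $e_{41}$. Hence $t_1$ and $t_2$ have no common eigenline, and $\Gamma$ fixes no point of the closed disk. The lantern relation gives $t_1t_2t_3=1$ in $\Gamma$, where $t_3$ is a third twist of the same kind. If $\Gamma$ preserved a geodesic, each $t_i$ would exchange its two ends, contradicting this relation. So $\Gamma$ is non-elementary.

By~\cite[Theorem~5.1.3]{Bea}, $\Gamma$ contains two hyperbolic elements without a common fixed point. Conjugating one by a high power of the other, we obtain hyperbolic elements $a,b$ whose axes are disjoint and have distinct ends. Identify the boundary circle with $\R/\Z$. After inverting $a$ or $b$ if necessary, their repelling and attracting points have lifts
\[
a^-<a^+<b^-<b^+<a^-+1.
\]

An element $g\in U(1,1)$ acts on the unit circle by
\[
w\mapsto\frac{g_{++}}{g_{--}}\,w\;\frac{1+\overline w\,g_{+-}/g_{++}}{1+w\,g_{-+}/g_{--}}.
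\]
So $\tilde g$ moves each point of $\R$ by $\phi(\tilde g)$, up to a bounded error, and $\rot$ is the translation number. Choose lifts $\tilde a,\tilde b$ with fixed points, so that their translation numbers vanish. Let $I$ be a small closed interval around $b^+$. For large $k$, the map $\tilde a^k$ sends $I$ close to $a^+$, and $\tilde b^k$ sends this image into $I-1$. Thus $\rot(\tilde b^k\tilde a^k)=-1$, and $d(a^{-k},b^{-k})=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qm}]
If $\Theta\notin\Z$, let $S=D_c$. If $\Theta\in\Z$, let $S$ be $D_c$ with $\partial D^2$ capped off by a disk. In both cases, $S$ is a sphere with holes of type $(\lceil\Theta\rceil,\lceil n-\Theta\rceil)$. The map $H_c\to H_1(S)$ is onto and preserves the forms, and its target is non-degenerate. Hence $H_c^\red=H_1(S)$, so that
\[
r=\min(\lceil\Theta\rceil,\lceil n-\Theta\rceil)-1.
\]
Proposition~\ref{prop:rot} now gives the upper bound $2r$.

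By Lemma~\ref{lem:blocks}, the interior of $S$ contains $r$ disjoint four-holed spheres $P_1,\dots,P_r$ of type $(2,2)$. After an isotopy, they lie in $D_c$. Their boundary circles are acyclic. Therefore $H_1(S)$ is the orthogonal sum of the $H_1(P_j)$ and of the homologies of the complementary components.

Choose two homeomorphisms of each $P_j$ as in Lemma~\ref{lem:four}, and extend them by the identity. This gives pure braids $\alpha$ and $\beta$. Up to scalars, they act on $H_1(P_j)$ as in that lemma and trivially on each of the other summands. By additivity, $d(\B^\red(\alpha),\B^\red(\beta))=r$, and the bound is attained.
\end{proof}

\section{Non-abelian signatures}\label{sec:rho}

We now define $\sign_E$ and prove Proposition~\ref{prop:cob} in setting (II). The invariant is the rho invariant of the link exterior, corrected by a contribution from each boundary torus.

\subsection{Rho invariants}

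Let $X$ be a compact oriented $3$-manifold whose boundary consists of tori. Each torus is parametrized as the product of a longitude and a meridian, and carries the product metric $g$. Let $E$ be a flat unitary bundle of rank $N$ on $X$ for which $\partial X$ is acyclic.

Kirk and Lesch~\cite[Section~2]{KL} define a real number $\rho(X,E,g)$ as a difference of eta invariants. It is additive under disjoint unions and direct sums, and changes sign with the orientation. For closed $X$, it is the invariant of Atiyah, Patodi and Singer. It then satisfies~\cite{APS}
\begin{equation}\label{eq:APS}
\rho(\partial M,E)=N\sigma(M)-[M]
\end{equation}
whenever $E$ extends over $M$, where $\sigma(M)$ is the untwisted signature.

Let $V_X$ be the kernel of $H_1(\partial X;\C)\to H_1(X;\C)$, with untwisted coefficients. For $\partial Y=-\partial X$, the gluing formula of~\cite[Section~2]{KL} reads
\[
\rho(X\cup Y,E)=\rho(X,E,g)+\rho(Y,E,g)-N\,m(V_X,V_Y).
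\]
Here $m$ is as in~\eqref{eq:m}, for the splitting given by the Hodge star of $\partial X$ with the conventions of~\cite{KL}. It changes sign with the orientation of this surface. (The formula in~\cite{KL} involves all degrees. Degrees $0$ and $2$ contribute nothing, because changing the sign on $H^2$ reverses the form and preserves the Lagrangians.)

Let $\mathcal M$ be the Lagrangian spanned by the meridians, and set
\[
\rho^\circ(X,E)=\rho(X,E,g)-N\,m(V_X,\mathcal M).
\]
By~\eqref{eq:m}, we get
\begin{equation}\label{eq:glue}
\rho(X\cup Y,E)=\rho^\circ(X,E)+\rho^\circ(Y,E)\qquad\text{if }\Mas(V_X,\mathcal M,V_Y)=0.
\end{equation}

For $z\in S^1\setminus\{1\}$, let $\C_z$ be the line bundle on $S^1$ with holonomy $z$.

\begin{lemma}\label{lem:f}
There is a function $f_z\colon S^1\to\R$ with the following property. For every compact oriented surface $F$ with a flat unitary bundle $E'$, we have
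\[
\rho^\circ(F\times S^1,E'\boxtimes\C_z)=\sum_\lambda f_z(\lambda),
\]
where $\lambda$ runs over the eigenvalues of the holonomies of $E'$ along the oriented boundary circles of $F$, with multiplicity.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Phi(F)$. If $F$ is closed, the product formula~\cite[Theorem~1.2]{Neu} shows that $\Phi(F)$ is a multiple of the signature of $F$ with coefficients in $E'$. This signature vanishes, as $E'$ is flat and unitary.

Next, let $F$ and $F'$ carry bundles of the same rank with isomorphic restrictions to the boundary. A reflection of $S^1$ reverses the intersection form of $\partial F\times S^1$ and preserves $V_{F\times S^1}$, $V_{F'\times S^1}$ and $\mathcal M$. Their Maslov index therefore vanishes, and~\eqref{eq:glue} gives
\[
\Phi(F)-\Phi(F')=\Phi(F\cup-F')=0.
\]
So $\Phi$ depends only on the boundary holonomies up to conjugacy. It vanishes on disks and annuli, which have orientation-reversing symmetries preserving the bundle. Cutting $F$ along a circle has the same effect on the boundary as adding an annulus, so it does not change $\Phi$.

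Let $\psi(\lambda,\lambda')$ be the value of $\Phi$ on a pair of pants with rank one holonomies $\lambda,\lambda',(\lambda\lambda')^{-1}$. The product of this pair of pants with $S^1$ is acyclic, and so is its boundary. The operators defining the twisted eta invariant thus form an invertible family with invertible boundary operators, and $\psi$ is continuous by~\cite{DF}. Two decompositions of a four-holed sphere into pants give
\[
\psi(\lambda,\lambda')+\psi(\lambda\lambda',u)=\psi(\lambda',u)+\psi(\lambda,\lambda'u).
\]
Set $f_z(\lambda)=\int_{S^1}\psi(\lambda,u)\,du$, for the Haar probability measure. Integrating over $u$ gives $\psi(\lambda,\lambda')=f_z(\lambda)+f_z(\lambda')-f_z(\lambda\lambda')$. Reversing the orientation gives $f_z(\lambda^{-1})=-f_z(\lambda)$. The lemma follows for line bundles on planar surfaces, hence for direct sums of these.

In general, we may assume that $F$ is connected, and conjugate its boundary holonomies to diagonal matrices $C_1,\dots,C_k$. Their product has determinant $1$. So there is a diagonal unitary matrix $D$ such that $C_1\cdots C_kD'D^{-1}=1$, where $D'$ is obtained from $D$ by permuting its entries cyclically. A sphere with $k+2$ holes then carries a sum of line bundles with holonomies $C_1,\dots,C_k,D',D^{-1}$. As $D'$ is conjugate to $D$, we can glue the last two circles together and obtain a surface with the same boundary data as $F$. The contributions of $D'$ and $D^{-1}$ cancel, which proves the lemma.
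\end{proof}

\subsection{The invariant}

Let $L$ be an oriented link with a regular flat unitary bundle $E$ on $X_L$. Parametrize $\partial X_L$ by the meridians and by the longitudes cut out by a Seifert surface for the whole link. On each boundary torus, the holonomies of the meridian and of the longitude commute, so they have $N$ joint eigenvalues $(z,\lambda)$.

\begin{definition}
The \emph{twisted signature} of $L$ is
\[
\sign_E(L)=\sum_{(z,\lambda)}f_z(\lambda)-\rho^\circ(X_L,E),
\]
where the sum runs over the joint eigenvalues on all boundary tori.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:cob} in setting (II)]
Since $H_2(W,\partial W;\Z)=0$, there is a map $W_F\to S^1$ of degree one on every meridian. It identifies the frontier of the neighborhood of $F$ with $Y=F\times S^1$, in such a way that $\partial F\times\{1\}$ consists of the longitudes chosen above. We have $\partial W_F=X\cup-Y$, where $X=\bigsqcup_jX_{L_j}$.

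The manifolds $W$, $W_F$ and $F\times D^2$ are contained in $S^4$, so their untwisted signatures vanish. Theorem~\ref{thm:wall}, applied with trivial coefficients to $W=W_F\cup_Y(F\times D^2)$, then gives $\Mas(V_X,\mathcal M,V_Y)=0$. By~\eqref{eq:APS} and~\eqref{eq:glue},
\[
[W_F]=-\rho(\partial W_F,E)=\rho^\circ(Y,E)-\sum_j\rho^\circ(X_{L_j},E).
\]
Over each component of $Y$, the holonomy along $S^1$ is a parallel automorphism of $E$. Its eigenspaces split $E$ as $\bigoplus_{z\ne1}E_z\boxtimes\C_z$. By Lemma~\ref{lem:f}, $\rho^\circ(Y,E)$ is the sum of the $f_z(\lambda)$ over all boundary tori, and the result follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with the comparison announced in subsection~\ref{sub:sign}.

\begin{proposition}
Let $L=L_1\cup\dots\cup L_\mu$ be a colored link, and let $E=\C^\omega$ with $\omega\in(S^1\setminus\{1\})^\mu$. Then
\[
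\sign_E(L)=\sign_\omega(L)+\sum_{i<j}h_{ij}\,\ell k(L_i,L_j),
\]
where $h_{ij}$ is the value of $\sign_E$ on the positive Hopf link with colors $i$ and $j$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:cob}, applied to a product, shows that the negative Hopf link has twisted signature $-h_{ij}$. Let $F\subset D^4$ be a colored surface bounded by $L$, and remove small balls around its double points. This makes the surface embedded without changing its exterior. A double point of $F_i\cap F_j$ of sign $\pm1$ gives a boundary Hopf link of the opposite sign, and the signs of these double points add up to $\ell k(L_i,L_j)$. By Proposition~\ref{prop:cob} in setting (II),
\[
\sign_\omega(L)=[W_F]=\sign_E(L)-\sum_{i<j}h_{ij}\,\ell k(L_i,L_j).\qedhere
\]
\end{proof}

\end{document}
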